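\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage{microtype,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\calS}{\mathcal S}
\newcommand{\calB}{\mathcal B}
\newcommand{\calH}{\mathcal H}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H_r}
\setlist[enumerate]{label=(\roman*),leftmargin=*,itemsep=3pt}

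\title[Escaping sets of prescribed dimension]{Escaping Sets of Prescribed Hausdorff Dimension\\ for Entire Functions with Two Singular Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37F10; Secondary: 30C62, 30D05, 37F35}
\keywords{Entire functions; escaping sets; Hausdorff dimension; Speiser class; quasiconformal surgery.}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fu and Su that each $d\in[1,2]$ is the Hausdorff dimension of the escaping set of an entire function in the Speiser class. The singular values of our functions lie in $\{0,1\}$. For $d<2$ the function comes from an explicit quasiregular map assembled from the powers $(1+e^\zeta)^m$, and the upper bound for the dimension reduces to one elementary integral. Quasiconformal folding is not used.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

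The \emph{escaping set} of a transcendental entire function $f$ is
\[
 I(f)=\{z\in\C: f^n(z)\to\infty\text{ as }n\to\infty\},
\]
where $f^n$ is the $n$th iterate. We write $S(f)$ for the closure in $\C$ of the set of critical values and finite asymptotic values of $f$. The function belongs to the \emph{Speiser class} $\calS$ if $S(f)$ is finite, and to the \emph{Eremenko--Lyubich class} $\calB$ if $S(f)$ is bounded.

The Hausdorff dimension $\dimH I(f)$ always lies in $[1,2]$; see the survey \cite[Section~9]{BR}. It equals $2$ for exponential maps by McMullen \cite{McM}, and for all functions of finite order in $\calB$ by Bara\'nski \cite{Bar} and Schubert \cite{Sch}. Bergweiler, Karpi\'nska and Stallard \cite{BKS} bounded it from below in terms of the growth of $f$. Using this bound and examples of Stallard \cite{Sta}, Rempe and Stallard \cite{RS} showed that all values in $[1,2]$ occur in $\calB$. For meromorphic functions with finitely many singular values, all values in $[0,2]$ occur \cite{AC,BC}.

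Entire functions in $\calS$ are harder to construct. Albrecht and Bishop \cite{AB} obtained dimensions arbitrarily close to $1$ by quasiconformal folding \cite{Bis}, and it was asked whether each $d\in[1,2]$ is attained \cite[Question~9.3]{BR}. Fu and Su \cite[Theorem~1.1]{FS} recently proved that it is, with $S(f)\subset\{-1,0,1\}$. They apply folding to two different spiral domains, into which they insert carefully subdivided slits. We give a much shorter proof of their theorem, in the following form.

\begin{theorem}\label{thm:main}
Let $d\in[1,2]$. There is a transcendental entire function $f_d$ with
\[
 S(f_d)\subset\{0,1\}\quad\text{and}\quad \dimH I(f_d)=d.
\]
The choice $f_2(z)=e^z$ works for $d=2$. If $1<d<2$ and $q=1/(d-1)$, then in addition
\begin{equation}\label{eq:growth}
 \log\log M(r,f_d)=O\bigl((\log r)^q\bigr)\quad\text{as }r\to\infty,
\end{equation}
where $M(r,f)=\max_{|z|=r}|f(z)|$.
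\end{theorem}

The estimate \eqref{eq:growth}, which the examples in \cite{FS} also satisfy, shows that the lower bound of \cite{BKS} is sharp in $\calS$. For $d<2$ two singular values are necessary, because a transcendental entire function with only one has the form $ae^{bz}+c$, and so has finite order.

Most of the work in \cite{AB,FS} goes into matching conformal lengths on the two sides of a graph. Our model needs no such estimates. The set $\{|1+e^\zeta|\le1\}$ consists of disjoint tongues, one in each horizontal strip of height $2\pi$. On the $k$th tongue we use the function $(1+e^\zeta)^{m_k}$, whose singular values lie in $\{0,1\}$ however large the integer $m_k$ is. Outside the tongues, $\log(1+e^\zeta)$ is a conformal map onto the right half-plane. So it remains only to extend, from the imaginary axis, a piecewise linear function with slopes $m_k$. We do this by a single formula. If $m_k$ grows faster than any power of $k$, then a thin neighborhood of the axis already maps onto the whole half-plane, and this produces a thin tract.

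Two further points shorten the dimension estimate. The dilatation of the model tends to $1$ near the tract, so the correction map is H\"older continuous there with exponents arbitrarily close to $1$. This takes the place of the bilipschitz estimates in \cite{AB,FS}. Also, we measure distances relative to $|z|$. In this metric a straight tract suffices, and the cases $d=1$ and $1<d<2$ differ only in the choice of a width function.

Several ingredients have earlier sources. Bergweiler and Eremenko \cite{BE} glued infinitely many functions of $e^z$, indexed by integers, along horizontal strips in their work on the Bank--Laine problem. Our construction is of this kind, and Lemma~\ref{lem:multiplicities} is an analogue of their Lemma~3.1. The tongues play the part of the disk components in folding. The width of the tract for $1<d<2$ is that of Stallard's examples \cite{Sta}, as it is in \cite{FS}. Theorem~\ref{thm:criterion} is a version, in the logarithmic coordinates of \cite{EL}, of the usual argument by contraction of covers; compare \cite[Section~1]{AB} and \cite[Section~2]{FS}. Maps with dilatation close to $1$ were used to control $\dimH I(f)$ in \cite{RS}. Apart from textbook facts, the only result we quote in the proof is the lower bound of \cite{BKS}, which is used in the same way in \cite{RS,FS}.

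Section~\ref{sec:preliminaries} recalls the standard tools and proves a criterion for upper bounds. The model is built in Section~\ref{sec:model}. In Section~\ref{sec:tract} we pass to an entire function and estimate its tract, and Section~\ref{sec:dimension} determines the dimension.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Notation, Hausdorff content and Koebe's estimate}

We write $D(z,r)$ for an open disk, $\D=D(0,1)$, $\HH=\{\Rea z>0\}$, and $dA$ for area measure. The letter $C$ stands for positive constants that may change from line to line. They may depend on the function and the exponents under discussion, but not on variable points or sets. The notation $u\asymp v$ means $C^{-1}v\le u\le Cv$, and $u\sim v$ means $u/v\to1$.

The \emph{Hausdorff content} $\calH^s_\infty(E)$ is the infimum of $\sum_j(\diam E_j)^s$ over all countable covers $\{E_j\}$ of $E$. It is countably subadditive, and a map with Lipschitz constant $c$ multiplies it by at most $c^s$. If $\calH^s_\infty(E)=0$, then $\dimH E\le s$. A nonconstant entire function is locally bilipschitz off a countable set, so taking images or preimages under it does not increase the dimension.

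If $\Psi:\HH\to U$ is a conformal bijection, then Koebe's theorem and the Schwarz lemma give
\begin{equation}\label{eq:koebe}
 \tfrac12|\Psi'(\omega)|\Rea\omega\le\dist(\Psi(\omega),\partial U)\le2|\Psi'(\omega)|\Rea\omega;
\end{equation}
see \cite[Chapter~I]{GM}.

\subsection{Quasiconformal estimates and the lower bound}\label{subsec:qc}

A nonconstant continuous map $g\in W^{1,2}_{\mathrm{loc}}(\C)$ is \emph{quasiregular} if its dilatation $K_g=(|g_z|+|g_{\bar z}|)/(|g_z|-|g_{\bar z}|)$ is positive and essentially bounded. In that case there is a unique quasiconformal homeomorphism $\varphi$ of $\C$ that fixes $0$ and $1$ and has the same Beltrami coefficient as $g$, and $g\circ\varphi^{-1}$ is entire \cite[Sections~5.3 and~5.5]{AIM}.

\begin{lemma}[Distortion]\label{lem:distortion}
Let $\varphi:\C\to\C$ be a $K$-quasiconformal homeomorphism fixing $0$ and $1$.
\begin{enumerate}
\item We have $\log|\varphi(z)|\asymp\log|z|$ for large $|z|$.
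\item Let $z\ne0$ and $0<\alpha<1$. If $K_\varphi\le1/\alpha$ almost everywhere in $D(z,|z|/2)$, then
\[
 \frac{|\varphi(z')-\varphi(z)|}{|\varphi(z)|}\le C\left(\frac{|z'-z|}{|z|}\right)^{\alpha}
 \quad\text{for }z'\in D(z,|z|/2),
\]
where $C$ depends only on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
A $K'$-quasiconformal map $F$ from $\D$ into $D(0,R)$ with $F(0)=0$ satisfies $|F(v)|\le16R|v|^{1/K'}$. This follows from Mori's theorem \cite[Chapter~III]{Ahl} and the Schwarz lemma for the Riemann map of $F(\D)$. Applying it to $1/\varphi(1/v)$ and $1/\varphi^{-1}(1/v)$ proves (i).

The maps $v\mapsto\varphi(zv)/\varphi(z)$ are $K$-quasiconformal and fix $0$ and $1$. By compactness of this family \cite[Chapter~III]{Ahl}, they are bounded on $D(0,2)$ in terms of $K$ alone. Now (ii) follows by taking $F(v)=\varphi(z+zv/2)/\varphi(z)-1$.
\end{proof}

Every function in $\calB$ has a logarithmic tract, so \cite[Theorem~1.2]{BKS} contains the following statement.

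\begin{theorem}[Bergweiler, Karpi\'nska and Stallard]\label{thm:BKS}
Let $f\in\calB$ and $q\ge1$. Suppose that for each $\varepsilon>0$ we have $\log\log M(r,f)\le(\log r)^{q+\varepsilon}$ for all large $r$. Then $\dimH I(f)\ge1+1/q$.
\end{theorem}

\subsection{A covering criterion}\label{subsec:criterion}

Let $f$ be a transcendental entire function and $U=\{|f|>1\}$. Assume that
\begin{equation}\label{eq:one-tract}
 f=e^\tau\text{ on }U,\quad\text{where }\tau:U\to\HH\text{ is a conformal bijection}.
\end{equation}
Put $\Psi=\tau^{-1}$. For $s>1$ and $u>0$ define
\[
 \delta(\omega)=\frac{\dist(\Psi(\omega),\partial U)}{|\Psi(\omega)|}
 \quad\text{and}\quad
 J_s(u)=\int_{\{\Rea\omega>1,\ \log|\Psi(\omega)|>u\}}
 \frac{\delta(\omega)^s}{(\log|\Psi(\omega)|)^{s-1}}\,\frac{dA(\omega)}{(\Rea\omega)^2}.
\]

\begin{theorem}[Integral criterion]\label{thm:criterion}
If $s>1$ and $J_s(u)<\infty$ for some $u$, then $\dimH I(f)\le s$.
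\end{theorem}

\begin{proof}
Choose $x_0\ge1$ with $|f(0)|\le e^{x_0}$. Then $\Psi$ has no zero in $H=\{\Rea\omega>x_0\}$, and we fix a branch $F=\log\Psi$ there. It is univalent. Since $\exp$ is injective on $F(H)$, this domain contains no disk of radius greater than $\pi$.

Let $X\ge100x_0$ be a power of $2$. By a \emph{square} we mean a set
\[
 Q=[2^j,2^{j+1}]\times[2^jk,2^j(k+1)]\quad\text{with }j,k\in\Z\text{ and }l(Q):=2^j\ge X.
\]
The squares tile $\{\Rea\omega\ge X\}$. Put $r(Q)=l(Q)\sup_Q|F'|$. Koebe's one-quarter theorem in $D(\omega,\frac12\Rea\omega)$ gives $r(Q)\le8\pi$, so $\diam F(Q)<36$. By Koebe's distortion theorem, $|F'|$ varies by a bounded factor on $Q$. By \eqref{eq:koebe}, $|F'(\omega)|\Rea\omega\le2\delta(\omega)$. Hence
\begin{equation}\label{eq:square}
 r(Q)^s\le C\int_Q\delta(\omega)^s\,\frac{dA(\omega)}{(\Rea\omega)^2},
\end{equation}
with $C$ independent of $Q$ and $X$.

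Now let
\[
 E=\{\zeta\in\C:|f^n(e^\zeta)|\ge e^X\text{ for all }n\ge0\}
 \quad\text{and}\quad
 \beta=\sup_Q\frac{\calH^s_\infty(E\cap Q)}{l(Q)^s}\le2^{s/2}.
\]
The set $E$ is covered by the squares. If $\zeta\in E$, then $\omega=\tau(e^\zeta)$ lies in $E$ and $e^{F(\omega)}=e^\zeta$. Thus $E\subset F(E)+2\pi i\Z$.

Fix a square $P$, and consider the squares $Q$ for which $F(Q)+2\pi ik$ meets $P$ for some $k\in\Z$. For each such $Q$ there are at most $l(P)$ values of $k$, and
\[
 X/2<\Rea F=\log|\Psi|\le3\,l(P)\quad\text{on }Q.
\]
Moreover $\calH^s_\infty(F(E\cap Q))\le\beta\,r(Q)^s$. Summing over these $Q$ and using \eqref{eq:square}, we obtain
\[
 \calH^s_\infty(E\cap P)\le\beta\,l(P)\sum_Qr(Q)^s\le C\beta\,l(P)^s\,J_s(X/2).
\]
Therefore $\beta\le C\beta J_s(X/2)$. The hypothesis implies that $J_s(X/2)\to0$ as $X\to\infty$, so $\beta=0$ if $X$ is large. Then $\dimH E\le s$. Since $I(f)\subset\bigcup_{n\ge0}f^{-n}(\exp E)$, the theorem follows.
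\end{proof}

\section{The quasiregular model}\label{sec:model}

\subsection{The function \texorpdfstring{$1+e^\zeta$}{1+exp}}

Let $V=\{\zeta:|1+e^\zeta|>1\}$. Because $|1+e^{x+iy}|^2=1+e^x(e^x+2\cos y)$, the complement of $V$ is the union of the disjoint closed \emph{tongues}
\[
 W_k=\{x+iy:2\pi k<y<2\pi(k+1),\ e^x\le-2\cos y\},\qquad k\in\Z.
\]
The function $1+e^\zeta$ maps each tongue homeomorphically onto $\overline\D\setminus\{1\}$.

For $\lambda\in\overline{\HH}\setminus2\pi i\Z$ we have $\Rea(1-e^{-\lambda})>0$. Using the principal logarithm, put
\[
 L(\lambda)=\lambda+\log(1-e^{-\lambda}).
\]
Then $L(\lambda+2\pi i)=L(\lambda)+2\pi i$, and
\begin{equation}\label{eq:L}
 1+e^{L(\lambda)}=e^\lambda,\qquad
 L'(\lambda)=\frac1{1-e^{-\lambda}},\qquad
 |\Ima L(\lambda)-\Ima\lambda|<\frac\pi2.
\end{equation}

\begin{lemma}[The coordinate outside the tongues]\label{lem:L}
The map $L$ is a homeomorphism from $\overline{\HH}\setminus2\pi i\Z$ onto $\overline V$. It maps $\HH$ conformally onto $V$, and $\{ib:2\pi k<b<2\pi(k+1)\}$ onto $\partial W_k$.
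\end{lemma}

\begin{proof}
For $\zeta\in\overline V$, the solutions of $e^\lambda=1+e^\zeta$ form one coset of $2\pi i\Z$ in $\overline{\HH}\setminus2\pi i\Z$. The map $L$ takes this coset bijectively onto $\zeta+2\pi i\Z$. So $L$ is a bijection, and its inverse is locally a branch of $\log(1+e^\zeta)$. The imaginary axis corresponds to $\partial V$. On $W_k$ we have $|\Ima\zeta-(2k+1)\pi|<\pi/2$, so the inequality in \eqref{eq:L} identifies the preimage of $\partial W_k$.
\end{proof}

\subsection{Widths and multiplicities}

From now until Section~\ref{subsec:two}, fix $d\in[1,2)$. For $u>0$ set
\[
 \kappa(u)=
 \begin{cases}
 e^{\sqrt u}&\text{if }d=1,\\
 u^{q-1},\text{ where }q=1/(d-1),&\text{if }1<d<2.
 \end{cases}
\]
In both cases $\kappa$ increases to infinity and $\kappa'/\kappa\to0$. Define the even \emph{width function}
\[
 \eta(b)=\frac{|b|+b_0}{\kappa(\log(|b|+b_0))},\qquad b\in\R.
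\]
For $b>0$, the derivative $\eta'(b)$ is the value of $(1-\kappa'/\kappa)/\kappa$ at $\log(b+b_0)$. We can therefore fix $b_0$ so large that
\begin{equation}\label{eq:eta}
 \eta\ge2\quad\text{and}\quad0<\eta'\le\tfrac1{10}\quad\text{on }(0,\infty).
\end{equation}
As $b\to\infty$ we have $\eta(b)\to\infty$, $\eta'(b)\to0$ and $\eta(b)=o(b)$.

\begin{lemma}[Multiplicities]\label{lem:multiplicities}
There are positive integers $m_k=m_{-1-k}$, $k\in\Z$, such that the odd increasing functions
\[
 N(b)=\int_0^bm_{\lfloor y/2\pi\rfloor}\,dy\quad\text{and}\quad h(b)=\arsinh N(b)
\]
have the following properties.
\begin{enumerate}
\item $\eta h'\asymp1$ on $\R\setminus2\pi\Z$, and $\eta(b)h'(b)\to1$ as $|b|\to\infty$.
\item As $b\to\infty$, we have $h(b)/\log b\to\infty$ and $h(b)=b^{o(1)}$. If $d>1$, then $h(b)=O((\log b)^q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $b\ge0$ let
\[
 h_0(b)=\int_0^b\frac{dy}{\eta(y)}=\int_{\log b_0}^{\log(b+b_0)}\kappa(u)\,du
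 \quad\text{and}\quad N_0=\sinh h_0.
\]
The second integral shows that $h_0$ satisfies (ii). Consequently, as $b\to\infty$,
\[
 N_0'=\frac{\cosh h_0}{\eta}\to\infty
 \quad\text{and}\quad
 \frac{N_0''}{N_0'}=\frac{\tanh h_0-\eta'}{\eta}\to0.
\]
Take $m_k=\lceil N_0'(2\pi k)\rceil$ for $k\ge0$. The two limits give $N'\sim N_0'$, and integration gives $N\sim N_0$. Hence $h=h_0+o(1)$, which proves (ii), and
\[
 \eta h'=\frac{\eta N'}{\cosh h}\sim\frac{\eta N_0'}{\cosh h_0}=1.
\]
On bounded intervals $\eta h'$ is clearly bounded above and away from zero. This proves (i).
\end{proof}

Since the slopes of $N$ are integers, we have $N(2\pi\Z)\subset2\pi\Z$ and
\begin{equation}\label{eq:match}
 e^{iN(b)}=(e^{ib})^{m_k}\quad\text{for }2\pi k\le b\le2\pi(k+1).
\end{equation}

\subsection{Gluing}

Write $\lambda=a+ib$, and define
\[
 \Sigma=\Bigl\{0\le a\le\frac\pi2\eta(b)\Bigr\},\qquad
 \Theta(\lambda)=\frac a{\eta(b)}+ih(b),\qquad
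 T=\sin\Theta\quad\text{on }\Sigma.
\]
The map $\Theta$ is a homeomorphism from $\Sigma$ onto the strip $\{0\le\Rea\le\pi/2\}$. It follows that $T$ is a proper map from $\Sigma$ onto $\overline{\HH}$, and that it is injective except that it identifies the points $\frac\pi2\eta(b)\pm ib$. Explicitly,
\begin{equation}\label{eq:T}
 \Rea T(\lambda)=\sin\frac a{\eta(b)}\,\cosh h(b),\qquad
 T(ib)=iN(b),\qquad
 T\Bigl(\frac\pi2\eta(b)+ib\Bigr)=\cosh h(b).
\end{equation}
The derivative of $\Theta$ is
\begin{equation}\label{eq:DTheta}
 D\Theta=\frac1\eta\begin{pmatrix}1&-a\eta'/\eta\\0&\eta h'\end{pmatrix},
 \qquad\text{where }|a\eta'/\eta|\le\frac\pi2|\eta'|.
\end{equation}
By Lemma~\ref{lem:multiplicities}(i), the dilatation $K_\Theta$ is bounded and tends to $1$ as $|b|\to\infty$.

Let $\Omega$ be the union of $L(\Sigma\setminus2\pi i\Z)$ and all the tongues. Define $G:\Omega\to\C$ by
\begin{equation}\label{eq:G}
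 G(\zeta)=
 \begin{cases}
 (1+e^\zeta)^{m_k}&\text{if }\zeta\in W_k,\\
 \exp T(\lambda)&\text{if }\zeta=L(\lambda),\ \lambda\in\Sigma\setminus2\pi i\Z.
 \end{cases}
\end{equation}
At a point $\zeta=L(ib)$ of $\partial W_k$ the two formulas give $(e^{ib})^{m_k}$ and $e^{iN(b)}$, which agree by \eqref{eq:match}. Thus $G$ is well defined and locally Lipschitz. It commutes with complex conjugation.

It remains to turn $\Omega$ into a plane. Consider the curve $\Gamma(b)=L(\frac\pi2\eta(b)+ib)$ and the shear
\[
 \sigma(x+ib)=x+\Gamma(b),\qquad x,b\in\R.
\]
The difference $\sigma(x+ib)-(x+ib)=\Gamma(b)-ib$ depends only on $b$, and
\[
 |\Gamma'(b)-i|\le\frac\pi2|\eta'(b)|+\frac{1+\frac\pi2|\eta'(b)|}{e^{\pi\eta(b)/2}-1}.
\]
The right side is at most $1/2$ by \eqref{eq:eta}, and tends to $0$ as $|b|\to\infty$. So $\sigma$ is an orientation-preserving bilipschitz homeomorphism of $\C$, its inverse has Lipschitz constant $2$, and $K_\sigma(\xi)\to1$ as $|\Ima\xi|\to\infty$. It also commutes with conjugation.

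By Lemma~\ref{lem:L}, $\C\setminus\Omega=L(\HH\setminus\Sigma)$. This set is a domain with boundary $\Gamma(\R)=\sigma(i\R)$, and it contains all large positive numbers. Hence it equals $\sigma(\HH)$, and $\sigma$ maps the closed left half-plane onto $\Omega$. We define the model $g:\C\to\C$ by
\begin{equation}\label{eq:g}
 g(-\xi^2)=G(\sigma(\xi))\quad\text{for }\Rea\xi\le0.
\end{equation}
This is consistent on the imaginary axis, because \eqref{eq:T} gives the same value for $\xi=ib$ and $\xi=-ib$:
\begin{equation}\label{eq:real}
 g(b^2)=\exp\cosh h(b)\quad\text{for }b\in\R.
\end{equation}
For later use, put
\[
 Z(\lambda)=-\bigl(\sigma^{-1}(L(\lambda))\bigr)^2,\qquad\lambda\in\Sigma\setminus2\pi i\Z,
\]
so that $g\circ Z=\exp T$.

\begin{proposition}[The model]\label{prop:model}
The map $g$ commutes with conjugation and has the following properties.
\begin{enumerate}
\item It is quasiregular, and $K_g(z)\to1$ as $z\to\infty$ in $\HH$, outside a null set.
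\item There is a homeomorphism $\tau_0:\{|g|\ge1\}\to\overline{\HH}\setminus iN(2\pi\Z)$ with $\tau_0\circ Z=T$. In particular, $g=e^{\tau_0}$ on $\{|g|\ge1\}$.
\item If $\Delta\subset\C\setminus\{0,1\}$ is an open disk and $g(z_0)\in\Delta$, then some continuous branch of $g^{-1}$ on $\Delta$ takes $g(z_0)$ to $z_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The symmetry is inherited from $G$ and $\sigma$.

(i) The map $g$ is continuous, and locally Lipschitz away from $0$. Near $0$ we have $|Dg(z)|=O(|z|^{-1/2})$. Thus $g\in W^{1,2}_{\mathrm{loc}}$. Apart from $\sigma$ and $\Theta$, all maps in its definition are holomorphic. So for almost every $z=-\xi^2$, either $\sigma(\xi)$ lies in a tongue and $K_g(z)=K_\sigma(\xi)$, or $\sigma(\xi)=L(\lambda)$ and $K_g(z)\le K_\sigma(\xi)K_\Theta(\lambda)$. In the second case $|\Ima\lambda-\Ima\xi|<\pi$ by \eqref{eq:L}. Hence $K_g$ is bounded and tends to $1$ as $|\Ima\xi|\to\infty$. Finally, $|\Ima\xi|^2\ge|z|/2$ when $z\in\HH$.

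(ii) The map $Z$ is a proper map from $\Sigma\setminus2\pi i\Z$ onto $\{|g|\ge1\}$, and the only points it identifies are the pairs $\frac\pi2\eta(b)\pm ib$. The map $T$ is a proper map from the same set onto $\overline{\HH}\setminus iN(2\pi\Z)$, and identifies the same pairs. So $\tau_0=T\circ Z^{-1}$ is a well-defined homeomorphism.

(iii) By (ii) and the inclusion $N(2\pi\Z)\subset2\pi\Z$, the map $g$ is a covering over $\{|w|\ge1\}\setminus\{1\}$. The set $\{|g|\le1\}$ is a disjoint union of copies of the tongues. On the $k$th copy, $g$ is the $m_k$th power of a homeomorphism onto $\overline\D\setminus\{1\}$. So $g$ is also a covering over $\overline\D\setminus\{0,1\}$.

This proves the claim if $\Delta$ misses the unit circle. Otherwise the circle cuts $\Delta$ along one arc into two simply connected, relatively closed parts. Lift a part containing $g(z_0)$ through $z_0$. Then lift the other part through the same preimage of one point of the arc. By uniqueness of lifts the two branches agree on the whole arc, and together they form the required branch.
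\end{proof}

\section{The entire function and its tract}\label{sec:tract}

\subsection{The singular values}

Let $\varphi$ be the normalized quasiconformal map associated with $g$ in Section~\ref{subsec:qc}, and let
\[
 f=g\circ\varphi^{-1}.
\]
By uniqueness, $\varphi$ commutes with conjugation. It is therefore an increasing homeomorphism of $\R$.

\begin{proposition}\label{prop:entire}
The function $f$ is transcendental entire and $S(f)\subset\{0,1\}$. It satisfies \eqref{eq:one-tract}, and $\Psi=\tau^{-1}$ is given by
\begin{equation}\label{eq:Psi}
 \Psi(T(\lambda))=\varphi(Z(\lambda))\quad\text{for }\lambda\in\Sigma\cap\HH.
\end{equation}
\end{proposition}

\begin{proof}
Each tongue contributes a zero, so the nonconstant entire function $f$ is transcendental. Let $\Delta\subset\C\setminus\{0,1\}$ be an open disk. By Proposition~\ref{prop:model}(iii), every point of $f^{-1}(\Delta)$ lies in the image of a continuous branch of $f^{-1}$ on $\Delta$. Such an image is open and closed in $f^{-1}(\Delta)$. So $f$ maps every component of $f^{-1}(\Delta)$ bijectively onto $\Delta$, and $\Delta$ contains no critical or asymptotic value.

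The map $\tau=\tau_0\circ\varphi^{-1}$ is a homeomorphism from $U=\{|f|>1\}$ onto $\HH$. It is holomorphic because it is a continuous logarithm of $f$. Equation \eqref{eq:Psi} restates $\tau_0\circ Z=T$.
\end{proof}

\subsection{The distance to the boundary of the tract}

We use $\delta$ and $J_s$ from Section~\ref{subsec:criterion}. The half-plane $\{\Rea\omega>1\}$ is the image under $T$ of
\[
 \Sigma_1=\{\lambda\in\Sigma:\Rea T(\lambda)>1\}.
\]
By \eqref{eq:T}, $\Rea T(\lambda)\le ae^{h(|b|)}$. Therefore
\begin{equation}\label{eq:a-range}
 e^{-h(|b|)}\le a\le\frac\pi2\eta(b)\quad\text{for }\lambda=a+ib\in\Sigma_1.
\end{equation}
In particular, the part of $\Sigma_1$ where $|b|$ is bounded has compact closure in $\Sigma\cap\HH$. By \eqref{eq:Psi}, this shows that
\begin{equation}\label{eq:large-b}
 |b|\to\infty\quad\text{whenever }\lambda\in\Sigma_1\text{ and }|\Psi(T(\lambda))|\to\infty.
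\end{equation}

\begin{lemma}[Pointwise estimate]\label{lem:pointwise}
Let $0<\alpha<1$. If $\lambda=a+ib\in\Sigma_1$ and $|b|$ is sufficiently large, then $\omega=T(\lambda)$ satisfies
\[
 \log|\Psi(\omega)|\asymp\log|b|
 \quad\text{and}\quad
 \delta(\omega)\le C\left(\frac{a}{|b|\,|1-e^{-\lambda}|}\right)^{\alpha}.
\]
\end{lemma}

\begin{proof}
All asymptotic statements refer to $|b|\to\infty$ and are uniform in $a$. We have
\begin{equation}\label{eq:elementary}
 \frac a{1+a}\le1-e^{-a}\le|1-e^{-\lambda}|\le2.
\end{equation}
Together with \eqref{eq:a-range}, this gives $L(\lambda)=ib+O(\eta(b)+h(|b|))=ib+o(|b|)$. Also $\sigma(ib)=\Gamma(b)=ib+o(|b|)$. Since $\sigma^{-1}$ is Lipschitz, the points $\xi=\sigma^{-1}(L(\lambda))$ and $z=Z(\lambda)=-\xi^2$ satisfy
\[
 \xi=ib+o(|b|)\quad\text{and}\quad z=b^2(1+o(1)).
\]
As $\Psi(\omega)=\varphi(z)$, the first assertion follows from Lemma~\ref{lem:distortion}(i).

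Put $\rho=a|L'(\lambda)|=a/|1-e^{-\lambda}|$. By \eqref{eq:elementary}, $\rho\le1+a=o(|b|)$. Applying \eqref{eq:koebe} to $L$, we find $\zeta'\in\partial V\subset\Omega$ with $|\zeta'-L(\lambda)|\le2\rho$. Let $\xi'=\sigma^{-1}(\zeta')$ and $z'=-(\xi')^2$. Then $|\xi'-\xi|\le4\rho$, and so
\[
 \frac{|z'-z|}{|z|}\le\frac{C\rho}{|b|}=o(1).
\]
Moreover $|g(z')|=|G(\zeta')|=1$, so $\varphi(z')\notin U$. For large $|b|$ the disk $D(z,|z|/2)$ contains $z'$ and lies in $\HH$, and $K_\varphi=K_g\le1/\alpha$ almost everywhere on it by Proposition~\ref{prop:model}(i). Lemma~\ref{lem:distortion}(ii) now gives
\[
 \delta(\omega)\le\frac{|\varphi(z')-\varphi(z)|}{|\varphi(z)|}\le C\left(\frac\rho{|b|}\right)^\alpha.\qedhere
\]
\end{proof}

\begin{proposition}[Convergence of the integral]\label{prop:integral}
If $s>d$, then $J_s(u)<\infty$ for large $u$.
\end{proposition}

\begin{proof}
Choose $t\in(d,s)$ and put $\alpha=t/s$. We substitute $\omega=T(\lambda)$. By \eqref{eq:DTheta} and Lemma~\ref{lem:multiplicities}(i), the Jacobian of $T$ is
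\[
 |\cos\Theta|^2\,\frac{h'}\eta\le C\,\frac{\cosh^2h}{\eta^2}.
\]
By \eqref{eq:T}, $\Rea T\ge\frac{2a}{\pi\eta}\cosh h$. Hence
\[
 \frac{dA(\omega)}{(\Rea\omega)^2}\le C\,\frac{da\,db}{a^2}.
\]
For large $u$, \eqref{eq:large-b} shows that Lemma~\ref{lem:pointwise} applies throughout the domain of integration. Thus
\[
 J_s(u)\le C\int_{\Sigma_1\cap\{|b|\ge4\pi\}}
 \frac{a^{t-2}}{|1-e^{-\lambda}|^{t}}\,\frac{da\,db}{|b|^t(\log|b|)^{t-1}}.
\]

On $\HH$ we have $|1-e^{-\lambda}|\ge C^{-1}\min\{1,\dist(\lambda,2\pi i\Z)\}$. Since $t>1$, the integral over one period in $b$ satisfies
\[
 \int_{-\pi}^{\pi}\frac{db}{|1-e^{-a-ib}|^t}\le C+C\int_\R\frac{db}{|a+ib|^t}\le C(1+a^{1-t}).
\]
Split the domain into the bands $2\pi(k-1)\le|b|\le2\pi k$, $k\ge3$, and write $\eta_k=\eta(2\pi k)$ and $h_k=h(2\pi k)$. By \eqref{eq:a-range},
\[
 J_s(u)\le C\sum_{k\ge3}\frac1{k^t(\log k)^{t-1}}\int_{e^{-h_k}}^{\pi\eta_k/2}\Bigl(a^{t-2}+\frac1a\Bigr)\,da
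 \le C\sum_{k\ge3}\frac{\eta_k^{t-1}+h_k}{k^t(\log k)^{t-1}},
\]
where the term $\log(\pi\eta_k/2)$ has been absorbed into $\eta_k^{t-1}$.

The terms containing $h_k$ have a finite sum, because $h_k=k^{o(1)}$ and $t>1$. As $\eta_k\le Ck/\kappa(\log k)$, the remaining terms contribute at most
\[
 C\sum_{k\ge3}\frac1{k\,\bigl(\kappa(\log k)\log k\bigr)^{t-1}}.
\]
If $d=1$, then $\kappa(\log k)=e^{\sqrt{\log k}}$, and this series converges. If $d>1$, the series is $\sum k^{-1}(\log k)^{-q(t-1)}$, and it converges because $q(t-1)>q(d-1)=1$.
\end{proof}

\section{The Hausdorff dimension of the escaping set}\label{sec:dimension}

We now prove Theorem~\ref{thm:main}. For $d<2$, let $f_d=f$ be the function of Section~\ref{sec:tract}. Proposition~\ref{prop:entire} gives $S(f)\subset\{0,1\}$. Proposition~\ref{prop:integral} and Theorem~\ref{thm:criterion} give $\dimH I(f)\le s$ for every $s>d$. Hence $\dimH I(f)\le d$, and only the lower bounds remain.

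\subsection{The case \texorpdfstring{$d=1$}{d = 1}}

Every large positive number has the form $x=\varphi(b^2)$ with $b$ large, and then $f(x)=\exp\cosh h(b)$ by \eqref{eq:real}. Lemmas~\ref{lem:distortion}(i) and~\ref{lem:multiplicities}(ii) give $\log x\asymp\log b=o(h(b))$. So $f(x)>2x$ for all large $x$. Thus $I(f)$ contains a half-line, and $\dimH I(f)=1$.

\subsection{The case \texorpdfstring{$1<d<2$}{1 < d < 2}}

Suppose that $|z|$ is large and $|f(z)|>e$. Then $z=\Psi(T(\lambda))$ for some $\lambda=a+ib\in\Sigma_1$, and $|b|$ is large by \eqref{eq:large-b}. From \eqref{eq:T} and Lemmas~\ref{lem:multiplicities}(ii) and~\ref{lem:pointwise} we obtain
\[
 \log\log|f(z)|=\log\Rea T(\lambda)\le h(|b|)\le C(\log|b|)^q\le C(\log|z|)^q.
\]
This proves \eqref{eq:growth}. Theorem~\ref{thm:BKS} now gives $\dimH I(f)\ge1+1/q=d$.

\subsection{The case \texorpdfstring{$d=2$}{d = 2}}\label{subsec:two}

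The function $f_2(z)=e^z$ has $S(f_2)=\{0\}$ and $\log\log M(r,f_2)=\log r$. Theorem~\ref{thm:BKS} with $q=1$ gives $\dimH I(f_2)=2$, a result that goes back to McMullen \cite{McM}. This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{Ahl} L.~V. Ahlfors, \emph{Lectures on Quasiconformal Mappings}, 2nd ed., University Lecture Series 38, Amer. Math. Soc., Providence, RI, 2006.

\bibitem{AB} S.~Albrecht and C.~J. Bishop, Speiser class Julia sets with dimension near one, \emph{J. Anal. Math.} 141 (2020), 49--98.

\bibitem{AC} M.~Aspenberg and W.~Cui, Hausdorff dimension of escaping sets of meromorphic functions, \emph{Trans. Amer. Math. Soc.} 374 (2021), 6145--6178.

\bibitem{AIM} K.~Astala, T.~Iwaniec and G.~Martin, \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton Univ. Press, Princeton, NJ, 2009.

\bibitem{Bar} K.~Bara\'nski, Hausdorff dimension of hairs and ends for entire maps of finite order, \emph{Math. Proc. Cambridge Philos. Soc.} 145 (2008), 719--737.

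\bibitem{BC} W.~Bergweiler and W.~Cui, The Hausdorff dimension of escaping sets of meromorphic functions in the Speiser class, arXiv:2209.06270.

\bibitem{BE} W.~Bergweiler and A.~Eremenko, Quasiconformal surgery and linear differential equations, \emph{J. Anal. Math.} 137 (2019), 751--812; arXiv:1510.05731.

\bibitem{BKS} W.~Bergweiler, B.~Karpi\'nska and G.~M. Stallard, The growth rate of an entire function and the Hausdorff dimension of its Julia set, \emph{J. London Math. Soc.} (2) 80 (2009), 680--698.

\bibitem{BR} W.~Bergweiler and L.~Rempe, The escaping set in transcendental dynamics, arXiv:2507.11370.

\bibitem{Bis} C.~J. Bishop, Constructing entire functions by quasiconformal folding, \emph{Acta Math.} 214 (2015), 1--60.

\bibitem{EL} A.~E. Eremenko and M.~Yu. Lyubich, Dynamical properties of some classes of entire functions, \emph{Ann. Inst. Fourier (Grenoble)} 42 (1992), 989--1020.

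\bibitem{FS} Y.~Fu and W.~Su, Hausdorff dimension of escaping sets of transcendental entire functions in the Speiser class, arXiv:2611.11385.

\bibitem{GM} J.~B. Garnett and D.~E. Marshall, \emph{Harmonic Measure}, Cambridge Univ. Press, Cambridge, 2005.

\bibitem{McM} C.~McMullen, Area and Hausdorff dimension of Julia sets of entire functions, \emph{Trans. Amer. Math. Soc.} 300 (1987), 329--342.

\bibitem{RS} L.~Rempe and G.~M. Stallard, Hausdorff dimensions of escaping sets of transcendental entire functions, \emph{Proc. Amer. Math. Soc.} 138 (2010), 1657--1665.

\bibitem{Sch} H.~Schubert, \emph{\"Uber die Hausdorff-Dimension der Juliamenge von Funktionen endlicher Ordnung}, Dissertation, Universit\"at Kiel, 2007.

\bibitem{Sta} G.~M. Stallard, The Hausdorff dimension of Julia sets of entire functions IV, \emph{J. London Math. Soc.} (2) 61 (2000), 471--488.

\end{thebibliography}

\end{document}
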